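# Causal Disclosure Through a Joint Channel: A Secrecy System with an Uncomputable Rate-Payoff Region

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schieler and Cuff found the optimal tradeoff among communication rate, key rate and payoff when an adversary observes past source and reconstruction symbols through two separate channels. Their coding scheme applies to any joint channel, and they left the converse open. We show that their formula remains exact for a larger class of channels, and for every channel at key rate zero. In general it is false and cannot be repaired. We construct one system, with a uniform source, a deterministic disclosure channel and an integer payoff, in which the least communication rate giving maximum payoff at a fixed integer key rate is a noncomputable real number. No algorithm approximates the region of this system, and no formula with finitely many finite auxiliary variables describes it.

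## I. Introduction

In Shannon's cipher system [1], a transmitter and a receiver use a secret key to protect a public message. Yamamoto [2] measured the protection by the distortion imposed on an eavesdropper. Schieler and Cuff [3] made this measure robust through *causal disclosure*: before each move, the adversary sees noisy versions of the earlier source symbols and receiver actions. Their Theorem 1 gives the rate-payoff region in single-letter form.

That theorem assumes a disclosure channel of the form $P_{W_x|X}P_{W_y|Y}$. It therefore excludes an adversary who sees an outcome of the two actions together, such as their sum or whether they agreed. The achievability proof in [3] covers every channel $P_{W|XY}$, and a footnote there points out that the matching converse is missing. Related work treats noisy links [4] and helpers [5], but we know of none that resolves the joint channel.

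We settle this question. A six-bit example shows that the converse is false. Our main theorem shows that no other computable characterization can take its place, even for one fixed system.

### A. Why a joint channel is different

A joint channel can reveal a quantity that neither legitimate node knows. That quantity can decide which of two shared bits is leaked. If the nodes make it equal at two different times, the same bit leaks twice and they save key. We show that every code attaining this saving must pair up its time slots. Several such pairings together form a finite permutation action, and the payoff can impose any local rule on that action.

Joint signals are known to create correlation in repeated games; see Gossner and Tomala [6] and Gossner and Hörner [7]. Undecidability is known for network coding [8], and noncomputable capacities have recently been found for memoryless networks; see Wydaeghe [9] and the references there. Besides [3], our proofs use two external results: the Friedgut–Kalai–Naor theorem [10], and the undecidability of subgroup tests due to Bowen, Chapman, Lubotzky and Vidick [11], [12].

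### B. Organization

Section II describes the model, and Section III gives the small counterexample. Section IV states the main results. Section V attaches a secrecy system to any local rule, and Sections VI and VII prove achievability and the converse for that system. Section VIII constructs the rule we need. The appendices prove two algebraic lemmas and the cases in which the formula survives.

## II. Preliminaries

All alphabets are finite and logarithms are binary. Bits and binary vectors are added modulo two.

Node A observes an i.i.d. source $X^n$ and shares an independent uniform key $K\in[2^{nR_0}]$ with Node B. It sends a public message $M\in[2^{nR}]$ according to $P_{M|X^nK}$, and Node B produces $Y^n$ according to $P_{Y^n|MK}$. A memoryless channel $\Gamma=P_{W|XY}$ produces $W^n$. Node C chooses $Z_j$ from $(M,W^{j-1})$. The payoff of a code is the minimum, over Node C's strategies, of $\frac1n\sum_j\mathbb E\,\pi(X_j,Y_j,Z_j)$.

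Let $\mathcal R$ be the closure of the achievable triples $(R,R_0,\Pi)$. This is the region for the AVG criterion of [3]. With $V=(M,K)$, every code satisfies

$$X^n-V-Y^n,\qquad nR\ge I(X^n;V),\qquad nR_0\ge I(V;W^n|M).\tag{1}$$

Let $\mathcal R_{\rm in}$ be the union, over distributions $P_XP_{UV|X}P_{Y|UV}\Gamma$, of the triples satisfying

$$R\ge I(X;U,V),\qquad R_0\ge I(W;V|U),\qquad \Pi\le\min_{z(u)}\mathbb E\,\pi(X,Y,z(U)).\tag{2}$$

It is proved in [3] that $\mathcal R_{\rm in}\subseteq\mathcal R$ for every $\Gamma$, with equality for product channels. The cardinality bounds there do not use the product form, so $\mathcal R_{\rm in}$ is closed.

A real number is *lower* (*upper*) *semicomputable* if it is the limit of a computable nondecreasing (nonincreasing) sequence of rationals. Computable numbers are both.

Our examples have the following form.

**Definition 1.** A *guarded system* is specified by a source, a set of *checks* on $(x,y)$, and an ordered list of *items*, each a function of $(x,y)$. The disclosure $W$ is the list of items. Each item $E$ has a range, of size $k_E$, determined by the preceding items in the list. Some items are *guarded*. An action $z$ consists of rules $z_E$ for guessing each guarded item from the preceding items in the list. The payoff is

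$$\pi=-\mathbf 1\{\text{a check fails}\}+\sum_{E\text{ guarded}}\big(1-k_E\mathbf 1\{z_E=E\}\big).$$

Order all items of a block by time and then by position in the list. Let $E^-$ consist of $M$ and all items before $E$. Node C does best to guess the most likely value of $E$ given $E^-$. The payoff of a code is therefore

$$-\frac1n\sum_j\mathbb P[\text{a check fails at time }j]-\frac1n\sum_{E\text{ guarded}}\mathbb E\big[k_E\max P_{E|E^-}-1\big].\tag{3}$$

The last bracket is at least the total variation distance from $P_{E|E^-}$ to the uniform law, and it vanishes when that law is uniform. In particular the payoff is at most zero.

## III. Leaking the Same Bit Twice

Let $X=(a,t,a',t')$ be uniform, where $a,a'$ are bits and the *tags* $t=(t_0,t_1)$ and $t'=(t'_0,t'_1)$ are pairs of bits. Let $Y=(b,\hat t,b',\hat t')$ have the same alphabet. Put $S=a+b$ and $S'=a'+b'$. The checks are $\hat t=t$ and $\hat t'=t'$. The items, with the guarded ones underlined, are

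$$\underline{b'},\quad a',\quad t'_{S'},\quad \underline{t'_{1-S'}},\quad \underline S,\quad \underline{t_S}.$$

**Proposition 1.** *In this system $(5,2,0)\in\mathcal R$, but $\mathcal R_{\rm in}$ contains no triple $(R,2,0)$.*

*Proof.* Pair the primed variables at each time with the unprimed variables at the previous time. Node A draws the unprimed source variables for time zero itself. For each pair it publishes $\Delta_a=a+a'$ and $t+t'$, and it sends every $t$ under a one-time pad. Node B draws $b$ privately and uniformly and sets $b'=b+\Delta_a$. Then $S'=S$ within each pair.

Given $M$, the variables $a,b,t_0,t_1$ are independent fair bits. The earlier time reveals only $a+b$ and $t_S$. Hence $b'$ and $t'_{1-S'}$ are still uniform when they are disclosed, and (3) is zero.

Now suppose that (2) holds with $R_0=2$ and $\Pi=0$. The checks then hold almost surely. Since $X-(U,V)-Y$, the tags are functions of $(U,V)$. Each guarded item is uniform given $U$ and the preceding items. So the two guarded tag bits contribute one bit each to the chain rule for $I(W;V|U)$, and all other items contribute zero.

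It follows that $b'$ is uniform given $(U,V)$, and hence so is $S'$. It also follows that $(a',b')$ is independent of $t'$ given $U$, and that $t'_{S'}$ is a function of $(U,a',b')$. Both values of $S'$ occur given $U$, so both $t'_0$ and $t'_1$ are functions of $U$. This contradicts the uniformity of $t'_{1-S'}$. ∎

## IV. Main Result

**Theorem 1.** *There are a uniform source, a deterministic channel $\Gamma$, an integer-valued payoff and an integer $R_0$ such that*

$$R^*=\min\{R:(R,R_0,0)\in\mathcal R\}$$

*exists and is not lower semicomputable. In particular, $R^*$ is not computable.*

**Corollary 1.** *The following hold for this one system.*

1. *No algorithm, given rationals $R,\varepsilon>0$, computes the optimal payoff at $(R,R_0)$ to within $\varepsilon$.*
2. *The region is not of the form $\bigcup_P\{(R,R_0,\Pi):\phi_l(P,R,R_0,\Pi)\ge0,\ l=1,\dots,L\}$, where $P$ ranges over a finite-dimensional simplex and the $\phi_l$ are computable continuous functions.*

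*Proof.* We have $R<R^*$ exactly when the optimal payoff is negative. Under the representation in part 2, this happens exactly when $\max_P\min_l\phi_l(P,R,R_0,0)<0$. If either part failed, we could enumerate the positive rationals below $R^*$. ∎

Part 2 covers formulas like (2) with any finite number of letters and auxiliary variables, and with any finite cardinality bounds. Markov conditions are included, since they say that conditional mutual informations vanish.

On the positive side, the product assumption can be weakened, and at one extreme it can be dropped.

**Theorem 2.**

1. *If $\Gamma(w|x,y)=\phi(w,x)\psi(w,y)$ for nonnegative functions $\phi,\psi$, then $\mathcal R=\mathcal R_{\rm in}$.*
2. *For every $\Gamma$, the regions $\mathcal R$ and $\mathcal R_{\rm in}$ agree at $R_0=0$.*

Part 1 includes, for example, the channel that reveals $Y$ exactly when $X=1$. Its hypothesis is akin to the conditional independence condition of [7]. The proof is in Appendix B.

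Theorem 1 follows from an exact evaluation of $R^*$ for a family of systems, which we now index.

**Definition 2.** Fix a finite set $\mathcal G$ of generators, a finite set $\Lambda$ of labels and a radius $r\ge1$. Let $\mathcal B$ be the ball of radius $r$ in the free group on $\mathcal G$, and let $e$ be the identity. A *model* is an action of this group on a finite nonempty set $\Omega$, together with a label for each point. The *view* from $\omega$ lists the labels of the points $s\omega$, $s\in\mathcal B$, and records which of these points coincide.

A *local rule* declares some views *allowed* and some labels *marked*. A point is *bad* if its view is not allowed. We consider only rules that have models with arbitrarily small fractions of bad points. The *density* of the rule is

$$\kappa=\lim_{\delta\downarrow0}\ \sup\{\text{fraction of marked points in a model with at most a fraction }\delta\text{ of bad points}\}.$$

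**Theorem 3.** *For every local rule there are integers $m,N$ and a guarded system with a uniform source such that*

$$(R,2m,0)\in\mathcal R\iff R\ge m(N+5)+1-\kappa .$$

**Proposition 2.** *There is a local rule whose density is not upper semicomputable.*

Together these prove Theorem 1.

## V. The System Attached to a Local Rule

We need two lemmas, proved in Appendix A.

**Lemma 1.** *For every finite set $\mathcal D$ there are an integer $N$ and disjoint sets $\mathcal P_d\subseteq\mathbb F_2^N$, $d\in\mathcal D$, with union $\mathcal P$, such that:*

- *no $\mathcal P_d$ lies in an affine hyperplane;*
- *the identity is the only affine bijection that maps some $\mathcal P_d$ into $\mathcal P$.*

Write $D(p)=d$ for $p\in\mathcal P_d$.

**Lemma 2.** *Let $(\alpha,q,q')$ and $(\beta,p,p')$ be independent, where $\alpha,\beta$ are bits, $q,q'\in\mathbb F_2^N$ and $p,p'\in\mathcal P$. Suppose that $q$ is uniform, that $p$ is uniform on $\mathcal P_{D(p)}$ given $D(p)$, and that*

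$$\alpha+\beta+\langle p,q\rangle+\langle p',q'\rangle=0\quad\text{almost surely}.$$

*Then $p'=p$ almost surely, and $q+q'$ and $\alpha$ are constant.*

Fix a local rule. A *color* is an element of $\Lambda\times[|\mathcal B|^2]$. A *name* $\nu=(c,\eta)$ is a color and a bit, and its label is that of its color. A *record* $\theta=(\nu,u,u')$ consists of a name and two tuples of names indexed by $\mathcal B$.

A *link* $i$ is a pair $(F_i,G_i)$ of functions of a record. We use the following links, and let $m$ be their number.

| Link | $F_i$ | $G_i$ |
|---|---|---|
| each $s\in\mathcal B$ | $\nu$ | $u_s$ |
| the copy link | $u$ | $u'$ |
| each $(g,s)\in\mathcal G\times\mathcal B$ with $gs\in\mathcal B$ | $(u_e,u_g)$ | $(u'_s,u'_{gs})$ |

Apply Lemma 1 to the set of all pairs $(i,F_i(\theta))$ and $(i,G_i(\theta))$.

At each time, every link has a *sending slot*, with unprimed variables, and a *receiving slot*, with primed variables. In each slot:

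- the source holds a bit $a$, a vector $q\in\mathbb F_2^N$ and a two-bit tag $t$;
- Node B holds a bit $b$, a vector $p\in\mathcal P$ and a two-bit tag $\hat t$;
- we put $S=a+b+\langle p,q\rangle$.

The source has one further bit $\zeta$, and Node B has a further bit $\hat\zeta$ and a record $\theta$. The source is uniform, so $H(X)=2m(N+3)+1$.

The items at each time are listed as follows:

1. $c,\ \underline\eta$, where $\nu=(c,\eta)$;
2. for each receiving slot, $(p',q'),\ \underline{b'},\ a',\ t'_{S'},\ \underline{t'_{1-S'}}$;
3. for each sending slot, $D(p),\ \underline p,\ \underline q,\ \underline S,\ \underline{t_S}$.

The range of $p$ is $\mathcal P_{D(p)}$. Every other item ranges over its full alphabet. The checks are:

- **C1.** In every slot, Node B's tag equals the source tag.
- **C2.** For each link $i$, $D(p)=(i,F_i(\theta))$ and $D(p')=(i,G_i(\theta))$.
- **C3.** Any two names $u_s,u_{s'}$ of the same color are equal, and the labels and coincidences of the names $u_s$ form an allowed view.
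- **C4.** $\hat\zeta=\zeta$, unless the label of $\nu$ is marked.

## VI. Achievability Proof

Take a model $\Omega$ with at most a fraction $\delta$ of bad points and at least a fraction $\kappa-\delta$ of marked points. Extend its labels to colors $c(\omega)$ so that distinct points in any one view have distinct colors. A greedy choice works, because each point conflicts with fewer than $|\mathcal B|^2$ others.

Divide time into rounds $\tau=1,2,\dots$, with one time $(\tau,\omega)$ for each $\omega\in\Omega$. The last round may be incomplete. Node B privately draws fair bits $\eta(\tau,\omega)$ for $\tau\ge-1$ and uses the records

$$\nu(\tau,\omega)=(c(\omega),\eta(\tau,\omega)),\qquad u_s=\nu(\tau-1,s\omega),\qquad u'_s=\nu(\tau-2,s\omega).$$

For the links $s$ and $(g,s)$, pair the receiving slot at $(\tau,\omega)$ with the sending slot at $(\tau-1,s\omega)$. For the copy link, pair it with the sending slot at $(\tau-1,\omega)$. In each case $G_i$ at the receiving slot equals $F_i$ at its partner. The nodes simulate the sending slots of round zero, which are never played.

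Node A sends $\Delta_a=a+a'$, $\Delta_q=q+q'$ and $t+t'$ for each pair. It sends every sending-slot tag under a one-time pad, and it sends $\zeta$ at each unmarked time. The key rate tends to $2m$, and the limiting communication rate is at most $m(N+5)+1-\kappa+\delta$.

In each sending slot, Node B draws $b$ uniformly and draws $p$ uniformly from the class required by C2. In the partner slot it sets

$$p'=p,\qquad b'=b+\Delta_a+\langle p,\Delta_q\rangle .$$

Then $S'=S$. Checks C1, C2 and C4 always hold, and C3 holds except at bad points.

The message is independent of all sending-slot variables. Each of $\eta,p,q,S,t_S$ involves uniform randomness that no earlier item has used. The items before $b'$ involve its partner's $(a,b)$ only through $a+b$. The items before $t'_{1-S'}$ involve its partner's tag only through $t_S$. Thus every guarded item $E$ is uniform given $E^-$, and by (3) the limiting payoff is at least $-\delta$. Let $\delta\to0$. ∎

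## VII. Converse Proof

Suppose $(R,2m,0)\in\mathcal R$. Take a sequence of codes with rates $R+o(1)$ and $2m+o(1)$ and with payoff $-o(1)$. Put $V=(M,K)$. Number the $mn$ sending slots and the $mn$ receiving slots, each in order of disclosure.

Call a bounded nonnegative quantity attached to times, slots or items *small* if its expectation, averaged over the index, tends to zero. Smallness is preserved by bounded functions that tend to zero at zero, and by reindexing with a bijection that depends on $V$. A variable is *nearly uniform* given some information if the total variation distance of its conditional law from uniform is small. By convexity, this property survives discarding information that does not affect the range.

### A. The key budget

By (3), the checks fail with small probability, and each guarded item $E$ is nearly uniform given $E^-$.

The two copies of a tag are independent given $V$. Hence the source tag differs from its most likely value given $V$ with probability at most that of violating C1. So tags are functions of $V$, up to a small error probability.

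By (1),

$$2mn+o(n)\ge I(V;W^n|M)=\sum_EI(V;E|E^-).$$

Each of the $2mn$ guarded tag bits contributes one bit, up to a small error. Therefore

$$I(V;W^n|M)=2mn+o(n),\tag{4}$$

and $I(V;E|E^-)$ is small for every other item. Pinsker's inequality gives:

**(F1)** Every guarded item $E$ other than a tag bit is nearly uniform given $(V,E^-)$.

Let $B_k$ consist of $p'_k$ and the pairs $(p'_l,b'_l)$ with $l<k$. By (F1), $b'_k$ is nearly uniform given $(V,B_k)$. Since $X^n-V-Y^n$, conditioning also on $X^n$ does not change its law. The bits $S'_1,\dots,S'_{k-1}$ and $S'_k+b'_k$ are functions of $(B_k,X^n)$. Hence:

**(F2)** $S'_k$ is nearly uniform given $(V,S'_1,\dots,S'_{k-1})$.

### B. Two transcripts with the same key

Let $\xi\in\{0,1\}^{mn}$ be uniform and independent of $V$. Generate $W^n$ item by item from the laws $P_{E|V,E^-}$, using fresh randomness. When the item is a sending bit $S_j$, generate it by a maximal coupling with $\xi_j$. Then $(V,W^n)$ has its true law, and $\mathbb P[S_j\ne\xi_j]$ is small by (F1).

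Obtain $\tilde\xi$ by flipping each bit of $\xi$ independently with probability $1/4$. Generate a second transcript $\tilde W^n$ in the same way from $(V,\tilde\xi)$, with independent fresh randomness.

Expand $I(V;W^n,\tilde W^n|M)$ into the terms $I(V;E,\tilde E|E^-,\tilde E^-)$. There are four kinds.

1. *$E$ is neither a sending bit $S_j$ nor a guarded tag bit.* Given $(V,E^-,\tilde E^-)$, the two items are independent, with laws $P_{E|V,E^-}$ and $P_{\tilde E|V,\tilde E^-}$. Comparison with $P_{E|E^-}P_{\tilde E|\tilde E^-}$ bounds the term by $2I(V;E|E^-)$, which is small.
2. *$E=S_j$.* The pair $(\xi_j,\tilde\xi_j)$ is independent of $(V,E^-,\tilde E^-)$. So the term is at most $H(S_j,\tilde S_j|\xi_j,\tilde\xi_j)$, which is small.
3. *$E$ is the guarded tag bit of sending slot $j$.* If $S_j=\tilde S_j$, the two items agree, up to a small error probability. So the term is at most $1+\mathbb P[S_j\ne\tilde S_j]$, which is $5/4$, up to a small error.
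4. *$E$ is the guarded tag bit of receiving slot $k$.* If $S'_k=\tilde S'_k$, the two items agree. Otherwise each has just appeared as the unguarded tag bit of the other transcript. Both statements hold up to a small error probability. So the term is at most $\mathbb P[S'_k=\tilde S'_k]$, up to a small error.

Two transcripts reveal at least as much as one. Comparing with (4) gives

$$\frac1{mn}\sum_k\mathbb P[S'_k=\tilde S'_k]\ge\frac34-o(1).\tag{5}$$

### C. The slots are paired

We use the following form of the Friedgut–Kalai–Naor theorem [10]. For every $\varepsilon>0$ there is $\delta>0$, independent of the dimension, such that a function $f$ from the Boolean cube to $\{\pm1\}$ with $\sum_j\hat f(\{j\})^2\ge1-\delta$ has $\max_j|\hat f(\{j\})|\ge1-\varepsilon$. The statement extends to functions with values in $[-1,1]$, because then $\mathbb E(f-\operatorname{sign}f)^2\le1-\mathbb Ef^2\le\delta$.

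For each $k$ and $v$, let $f(\xi)=\mathbb E[(-1)^{S'_k}|V=v,\xi]$. Then

$$\mathbb E\big[(-1)^{S'_k+\tilde S'_k}\,\big|\,V=v\big]=\sum_A2^{-|A|}\hat f(A)^2\le\hat f(\emptyset)^2+\frac14+\frac14\sum_j\hat f(\{j\})^2 .$$

By (5), the left side averages at least $1/2-o(1)$. By (F2), $\hat f(\emptyset)^2$ is small. Hence $1-\sum_j\hat f(\{j\})^2$ is small. So there are an index $\mu(k)$ and a bit $\gamma_k$, both depending on $V$, such that

$$\mathbb P[S'_k\ne\xi_{\mu(k)}+\gamma_k\,|\,V]\quad\text{is small}.$$

Given $V=v$, call $k$ *regular* if this probability is at most $1/8$ and the expected distance from uniform in (F2) is less than $1/4$. The fraction of irregular slots is small. If regular slots $l<k$ had $\mu(l)=\mu(k)$, then $S'_l$ would predict $S'_k$ with probability at least $3/4$, contradicting the regularity of $k$. We may therefore redefine $\mu$ on the irregular slots to make it a bijection. It follows that

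$$\mathbb P[S'_k\ne S_{\mu(k)}+\gamma_k]\quad\text{is small}.\tag{6}$$

This statement concerns only $(V,W^n)$, so it holds for the original code.

### D. Paired slots carry the same data

Condition on $V=v$, and consider receiving slot $k$ together with sending slot $\mu(k)$. The triples

$$(a+a'+\gamma_k,\ q,\ q')\qquad\text{and}\qquad(b+b',\ p,\ p')$$

are independent. By (F1) and (6), they satisfy the hypotheses of Lemma 2 up to small errors. These errors are continuous functions on a fixed compact set of distributions, so the conclusions also hold up to small errors:

$$\mathbb P[p'\ne p\,|\,V=v]\quad\text{and}\quad H(a',q'|a,q,V=v)\quad\text{are small}.\tag{7}$$

By C2, all but a small fraction of the pairs therefore join slots of the same link. Completing these partial matchings gives, for each link $i$, a permutation $\mu_i$ of $[n]$ that depends only on $V$ and satisfies

$$G_i(\theta_j)=F_i(\theta_{\mu_ij})\tag{8}$$

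except with small probability.

### E. The pairings form a model

Write $\nu(j)$ and $u(j)$ for the corresponding parts of $\theta_j$. We first note the following.

**(F3)** Let $\phi,\psi$ be permutations of $[n]$ that depend only on $V$. Suppose that $\nu(\phi j)$ and $\nu(\psi j)$ have equal colors and different bits with small probability. Then the event $\{\nu(\phi j)=\nu(\psi j),\ \phi j\ne\psi j\}$ has small probability.

Indeed, when $\phi j\ne\psi j$, (F1) makes the later of the two bits nearly uniform given $V$, both colors and the earlier bit. So the probabilities of "equal colors, equal bits" and "equal colors, different bits" differ by a small amount.

The equalities in the rest of this subsection hold except with small probability. By (8), $u_s(j)=\nu(\mu_sj)$. Let $\mu_*$ belong to the copy link and $\mu'$ to a link $(g,s)$. Then (8) gives

$$\nu(\mu_s\mu_*j)=\nu(\mu_e\mu'j),\qquad\nu(\mu_{gs}\mu_*j)=\nu(\mu_g\mu'j).$$

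By (F3), the arguments are equal as well. With $\sigma_s=\mu_s\mu_e^{-1}$, this says that $\sigma_g\sigma_s=\sigma_{gs}$ at all but a small fraction of points.

Let each generator $g$ act on $[n]$ by $\sigma_g$. By induction on length, each $s\in\mathcal B$ acts as $\sigma_s$ at all but a small fraction of points. Give the point $j$ the label of $\nu(j)$. This defines a random model.

At $\omega=\mu_ej$ we have $u_s(j)=\nu(s\omega)$. By the first part of C3 and (F3), two of these names coincide exactly when the corresponding points do. By the second part of C3, the view from $\omega$ is allowed. Thus the fraction of bad points tends to zero in probability, and Definition 2 gives

$$\frac1n\sum_j\mathbb P[\nu(j)\text{ is marked}]\le\kappa+o(1).\tag{9}$$

### F. The communication rate

We bound $H(X^n|V)$. The tags contribute $o(n)$. By (7), the variables $a,q,a',q'$ contribute at most $mn(N+1)+o(n)$.

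Given $V=v$, let $\varepsilon\le1/2$ be the probability of the less likely value of $\zeta_j$, and let $\lambda$ be the probability that $\nu(j)$ is unmarked. By conditional independence, C4 fails with probability at least $\lambda\varepsilon$. The binary entropy $h_2$ is concave, so

$$H(\zeta_j|V=v)=h_2(\varepsilon)\le1-\lambda+h_2(\lambda\varepsilon).$$

The last term is small. By (9), the bits $\zeta_j$ contribute at most $n\kappa+o(n)$. Now (1) gives

$$R\ge2m(N+3)+1-m(N+1)-\kappa=m(N+5)+1-\kappa .$$

This completes the proof of Theorem 3. ∎

## VIII. A Local Rule with Noncomputable Density

### A. Formulas

A *formula* $\Phi$ is a Boolean combination of statements "$w\omega=\omega$", where the $w$ belong to a free group. Let $\operatorname{val}(\Phi)$ be the supremum, over finite actions, of the fraction of points at which $\Phi$ holds. This number is lower semicomputable, uniformly in $\Phi$.

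We use the following result of [11], [12]. It is the main theorem of [12] composed with the reduction from games to subgroup tests in [11]; we take the conjunction of the challenges of the test.

> From a Turing machine one can compute a formula $\Phi$ such that, if the machine halts, $\Phi$ holds at every point of some finite action, and otherwise $\operatorname{val}(\Phi)<1$.

Three generators $g_1,g_2,g_3$ suffice. To see this, let $\Phi$ use generators $s_0,\dots,s_{k-1}$, with $k\ge3$. Substitute $s_i=g_2^{-i}g_1g_2^i$, and call a point *active* if $g_3$ fixes it. Let $\Phi'$ assert both of the following:

- some $g_2^i\omega$ with $0\le i<k$ is active;
- if $\omega$ is active, then $\Phi$ holds at $\omega$ and every $s_i\omega$ is active.

Given an action on $\Omega$ satisfying $\Phi$ everywhere, act on $\Omega\times\mathbb Z_k$ as follows. The generator $g_1$ acts by $s_i$ on level $i$, $g_2$ shifts the levels, and $g_3$ fixes level zero and cycles the other levels. Then $\Phi'$ holds everywhere.

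Conversely, suppose that $\Phi'$ fails on a fraction $\varepsilon$ of the points. The active set has density at least $(1-\varepsilon)/k$. Changing each $s_i$ on at most a fraction $\varepsilon$ of all points makes it a permutation of that set. So $\operatorname{val}(\Phi')=1$ implies $\operatorname{val}(\Phi)=1$.

Non-halting machines cannot be enumerated. Therefore the values of formulas in three generators are not uniformly upper semicomputable.

We encode these formulas by decimal strings, read while maintaining a word $w$ that starts at $e$:

- digit 0 does nothing;
- digits 1–6 multiply $w$ on the left by one of $g_1^{\pm1},g_2^{\pm1},g_3^{\pm1}$;
- digits 7 and 8 add the literal $w\omega=\omega$ or $w\omega\ne\omega$, respectively, to the open clause, and reset $w$;
- digit 9 closes the clause and opens a new one.

The formula is the conjunction of the closed clauses. Let $\Phi_k$ be encoded by the $k$-digit expansion of $k-1$, least significant digit first. Its last digit is zero. Every formula is equivalent to some $\Phi_k$, and we can compute such a $k$.

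### B. The rule

The rule gives $\Phi_k$ a share of the points proportional to $k2^{-k}$. Geometrically decreasing shares are used for a similar purpose in [9].

The generators are $h,d_0,d_1,g_1,g_2,g_3,\rho$. A label consists of flags *first* and *last*, a *side* in $\{0,1\}$, a digit, a carry bit and a *state*. The state records whether the open clause has a true literal and whether every closed clause had one. A label is marked if it is last and its state says that every closed clause had one.

The view from $\omega$ is allowed if the following hold. All of them can be read at radius three.

- **L1.** $\omega$ is last if and only if $h\omega$ is first. A last point has digit 0.
- **L2.** If $\omega$ is not last, then for $i=0,1$ the point $d_i\omega$ has side $i$, is first if and only if $\omega$ is first, and is last if and only if $h\omega$ is last. If neither $\omega$ nor $h\omega$ is last, then $d_ih\omega=hd_i\omega$. If $\omega$ has side $i$, then $d_i^{-1}\omega$ is not last.
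- **L3.** A first point has carry 1. If $\omega$ is not last, then $\operatorname{digit}(d_0\omega)+\operatorname{carry}(\omega)=\operatorname{digit}(\omega)+10\operatorname{carry}(h\omega)$.
- **L4.** For each $i$, $g_ih\omega=hg_i\omega$, and $g_i\omega$ has the same flags as $\omega$.
- **L5.** If $\omega$ is first, then $\rho\omega=\omega$. If $\omega$ is not last, then $\rho h\omega$ equals $hg\rho\omega$ when its digit denotes the letter $g$, equals $h\omega$ when its digit is 7 or 8, and equals $h\rho\omega$ otherwise.
- **L6.** A first point has the initial state. If $\omega$ is not last, the state of $h\omega$ results from executing the digit of $\omega$ in the state of $\omega$, with "$\rho\omega=\omega$" standing for "$w\omega=\omega$".

### C. Proof of Proposition 2

We claim that

$$\kappa=\tfrac12\sum_{k\ge1}2^{-k}\operatorname{val}(\Phi_k).\tag{10}$$

A *row of length $k$* is a sequence $\omega,h\omega,\dots,h^{k-1}\omega$ in which exactly the initial point is first and exactly the final point is last. Distinct rows are disjoint. The side of a row is that of its first point.

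*Upper bound.* Fix $L$, and take a model with at most a fraction $\delta$ of bad points. Let $n_k$ be the number of rows of length $k$. For any distance depending only on $L$, all but $O_L(\delta)|\Omega|$ points have no bad point within that distance. The following statements hold for $k\le L$, with that many exceptions.

By L1 and L2, $d_i$ matches the rows of length $k+1$ with the rows of length $k$ and side $i$. Hence $n_k=2n_{k+1}+O_L(\delta)|\Omega|$. Since $\sum_kkn_k\le|\Omega|$,

$$\frac{n_k}{|\Omega|}\le\frac{2^{-k}}{\sum_{l\le L}l2^{-l}}+O_L(\delta).$$

By L3 and induction, a row of length $k$ carries the digits of $k-1$. By L4 and L5, $\rho$ acts at each position as the current word $w$, and it fixes that point exactly when $w$ fixes the first point of the row. By L6, the row ends in a marked point exactly when $\Phi_k$ holds at its first point.

By L4, the $g_i$ permute the first points of the rows of length $k$, apart from the exceptions. Correcting them to true permutations shows that at most $\operatorname{val}(\Phi_k)n_k+O_L(\delta)|\Omega|$ of these rows end in a marked point.

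Any other nonexceptional marked point is preceded along $h$ by $L$ points that are not last. Such points have density at most $1/L$. Let $\delta\to0$ and then $L\to\infty$. Since $\sum_ll2^{-l}=2$, this gives the upper bound in (10).

*Lower bound.* For each $k\le L$, choose a finite action that nearly attains $\operatorname{val}(\Phi_k)$. Let $Q$ be an even common multiple of their sizes. Take $2^{L-k}Q$ rows of length $k$, half with each side, and give all points of a row the same side. Let $h$ cycle each row.

Let $d_i$ map the rows of length $k+1$, without their last points, onto the rows of length $k$ and side $i$. Extend it arbitrarily to a permutation. Let the $g_i$ permute the rows of length $k$ by copies of the chosen action, preserving positions. Let $\rho$ act at each position by the current word, and fill in the digits, carries and states as prescribed.

Only points in rows of length $L$ can be bad, and their fraction tends to zero as $L\to\infty$. The marked fraction approaches the right side of (10). This proves the claim.

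Finally,

$$2^{-k}\operatorname{val}(\Phi_k)=2\kappa-\sum_{l\ne k}2^{-l}\operatorname{val}(\Phi_l),$$

and the sum is lower semicomputable uniformly in $k$. If $\kappa$ were upper semicomputable, the values $\operatorname{val}(\Phi_k)$ would be uniformly upper semicomputable. This contradicts Section VIII-A. ∎

## IX. Conclusion

The formula of Schieler and Cuff extends to factorizable disclosure channels, and to all channels at key rate zero. For general channels it fails, and one fixed system has no computable characterization at all. The alphabets of that system are very large. We have not determined the smallest alphabets for which this happens, nor classified all channels for which (2) is exact.

## Appendix A: Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Let $\varepsilon=1/(|\mathcal D|+1)$. Assign each vector of $\mathbb F_2^N$ independently and uniformly to one of the classes or to none. A given class lies in a given hyperplane with probability $(1-\varepsilon)^{2^{N-1}}$.

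An affine bijection $T$ other than the identity moves at least $2^{N-1}$ vectors. Its cycles therefore contain at least $2^{N-1}/3$ disjoint pairs $(p,Tp)$. Each pair independently has $p\in\mathcal P_d$ and $Tp\notin\mathcal P$ with probability $\varepsilon^2$. So $T\mathcal P_d\subseteq\mathcal P$ has probability at most $(1-\varepsilon^2)^{2^{N-1}/3}$.

There are at most $2^{N^2+N}$ affine maps and at most $2^{N+1}$ hyperplanes. A union bound finishes the proof for large $N$. ∎

*Proof of Lemma 2.* By independence, the equation holds for every combination of support points of the two triples. Fix a support point $(\beta_0,p_0,p'_0)$, and let $d=D(p_0)$. For each $p\in\mathcal P_d$ choose a support point $(\beta(p),p,\lambda(p))$, with $\lambda(p_0)=p'_0$. For each $q$ choose a support point $(\alpha(q),q,\ell(q))$.

Adding the four equations for $\{p,p_0\}\times\{q,0\}$ gives

$$\langle p+p_0,q\rangle=\langle\lambda(p)+p'_0,\ \ell(q)+\ell(0)\rangle .$$

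Letting $q$ run through a basis yields a matrix $T$ with $p+p_0=T(\lambda(p)+p'_0)$ for all $p\in\mathcal P_d$. The left sides span $\mathbb F_2^N$, so $T$ is invertible. Thus $\lambda$ extends to an affine bijection that maps $\mathcal P_d$ into $\mathcal P$. By Lemma 1 it is the identity, so $p'_0=p_0$.

The equation now reads $\alpha+\beta+\langle p,q+q'\rangle=0$. Hence $\langle p+p_0,q+q'\rangle$ is constant for each $p\in\mathcal P_d$. It follows that $q+q'$ is constant, and then so is $\alpha$. ∎

## Appendix B: Proof of Theorem 2

Only the converse is needed. Let $J$ be uniform on $[n]$ and independent of the code, and take $(X,Y,W)=(X_J,Y_J,W_J)$. By (1), for every channel,

$$\sum_jI(X_j;M,K,X^{j-1},Y^{j-1},W^{j-1})=\sum_jI(X_j;M,K,X^{j-1})\le nR.\tag{11}$$

*Part 1.* As in [3], take $U=(M,W^{J-1},J)$ and $V=K$. Given $(M,K)$, the law of $(X^n,Y^n)$ is a product. Conditioning on $W^{j-1}$ multiplies it by a function of $x^n$ and a function of $y^n$. Hence $X-(U,V)-Y$. The bounds in (2) follow from (11), the chain rule for $I(K;W^n|M)$, and the definition of the payoff.

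*Part 2.* We condition on a sparse random sample of the past, an idea familiar from correlation rounding [13]. Take codes with $H(K)=o(n)$. Let $A_\delta$ contain each time independently with probability $\delta$, and put $A=A_\delta\cap[J-1]$. Define

$$U_\delta=(M,J,A,W_A),\qquad V_\delta=(K,X_A,Y_A).$$

Then $X-(U_\delta,V_\delta)-Y$. The communication bound in (2) follows from (11). The payoff bound holds because Node C can simulate $U_\delta$.

It remains to bound $I(W;V_\delta|U_\delta)=\psi_n(\delta)-\phi_n(\delta)$, where

$$\psi_n(\delta)=H(W|U_\delta),\qquad\phi_n(\delta)=H(W|U_\delta,V_\delta).$$

The function $\phi_n$ is bounded and nonincreasing. Take $A_\varepsilon$ independent of $A_\delta$, and let $\Theta=(K,X_{A_\varepsilon},Y_{A_\varepsilon})$. Conditioning throughout on both sets, the chain rule gives

$$\begin{aligned}H(K)+n\varepsilon\log(|\mathcal X||\mathcal Y|)&\ge I(\Theta;W_{A_\delta}|M)\\&=\delta\sum_jI(\Theta;W_j|M,W_{A_\delta\cap[j-1]})\\&\ge\delta n\big(\psi_n(\delta)-\phi_n(\varepsilon)\big).\end{aligned}$$

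Pass to a subsequence on which $\phi_n$ converges to a function $\phi$ at every rational in $(0,1)$. Letting $n\to\infty$ and then $\varepsilon\to0$ yields

$$\limsup_nI(W;V_\delta|U_\delta)\le\phi(0+)-\phi(\delta).$$

The right side tends to zero with $\delta$, and $\mathcal R_{\rm in}$ is closed. ∎
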